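\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{\textbf{Critical points of Chern-Simons functionals on the spaces of connections and Riemannian metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for the Chern-Simons field equations on closed oriented manifolds of dimension greater than three. For a compact connected group and a nondegenerate invariant polynomial $p$, a principal bundle carries a critical connection if and only if the real characteristic classes of the central derivatives of $p$ vanish. Thus every bundle with semisimple group has a solution, and for the unitary group the obstruction of Palese and Winterroth is the only one. The same criterion decides when the associated moment map on the space of connections has a zero. We also prove that every closed oriented manifold of dimension $4k-1\geq7$ has a Riemannian metric which is critical for all the gravitational Chern-Simons functionals at once. Both results are false in dimension three.
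\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} Primary 58J28; Secondary 53C05, 55R35, 57R20, 58E11.

\section{Introduction}

This paper is about the existence of critical points of Chern-Simons functionals. There are two classical cases, both in dimension three, and in each of them critical points may fail to exist (the notation is fixed in Section \ref{notation}).

The first is the Chern-Simons action of a nondegenerate invariant quadratic form, on the space $\mathcal{A}$ of connections on a principal bundle. Its critical points are the flat connections. Over a surface the flat connections are the zeros of the moment map of Atiyah and Bott \cite{AB}. Even for a simple group a bundle need not have one, as the nontrivial $SO(3)$-bundles over $S^{2}\times S^{1}$ and $S^{2}$ show.

The second is the functional on Riemannian metrics defined by the first Pontryagin polynomial. Chern and Simons \cite{CS} proved that its critical points are the locally conformally flat metrics. Many closed $3$-manifolds have no such metric \cite{Go}.

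Both functionals exist in higher dimensions. Let $P\rightarrow M$ be a principal $G$-bundle and $p$ an invariant polynomial of degree $r$. If $\dim M=2r-1$, the critical points of $CS_{p}(A)=\int_{M}Tp(A,A_{0})$ are the connections whose curvature satisfies
\begin{equation}
p(X,F,\overset{(r-1)}{\ldots},F)=0\qquad\text{for all }X\in\mathfrak{g}.\label{E}
\end{equation}
These are the field equations of higher dimensional Chern-Simons theory \cite{Ch,BGH}. If $\dim M=2r-2$, Ferreiro P\'{e}rez \cite{FP} constructs an equivariant prequantization bundle for the presymplectic form that an integral $p$ defines on $\mathcal{A}$, and (\ref{E}) is the equation $\mu=0$ for its moment map. The zeros used there are the flat connections, and on these the presymplectic form vanishes when $r\geq3$. For a general bundle it is not clear that there is any classical solution, or any reduced space to be quantized.

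There is an evident obstruction. If $Z$ lies in the center $\mathfrak{z}$ of $\mathfrak{g}$, then $p_{Z}=p(Z,\cdot,\ldots,\cdot)$ is an invariant polynomial, and (\ref{E}) forces its real characteristic class to vanish. Palese and Winterroth \cite{PW} obtained this obstruction for $U(N)$ and the Chern polynomial $c_{r}$, where it is the class $c_{r-1}$ (see \cite{Wi} for the Chern character). They left open whether it is sharp for $r\geq3$, and thought it more likely to be only a primary obstruction. We show that it is sharp. Call $p$ \emph{nondegenerate} if the Hessian determinant of its restriction to a Cartan subalgebra is not identically zero. Our first main result is the following.

\begin{theorem}
\label{ThA}Let $G$ be a compact connected Lie group and $p$ a rational nondegenerate invariant polynomial of degree $r\geq3$. Let $P$ be a principal $G$-bundle over a closed oriented manifold $M$ of dimension $2r-2$ or $2r-1$. Then $P$ has a smooth connection satisfying (\ref{E}) if and only if the class $p_{Z}(P)\in H^{2r-2}(M,\R)$ is zero for every $Z\in\mathfrak{z}$. In particular, if $G$ is semisimple, there is a solution on every bundle.
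\end{theorem}

The hypothesis on $p$ holds in the usual theories. For $ch_{r}$ on $U(N)$ the Hessian is diagonal. For $c_{r}$ on $U(N)$, $r\leq N$, and for the Pfaffian on $SO(2r)$, the Hessian at $(1,\ldots,1)$ has zeros on the diagonal and equal nonzero entries elsewhere, so it is invertible. For $ch_{r}$ on $SU(N)$, $N\geq3$, the determinant is a nonzero multiple of $\sum_{i}\prod_{j\neq i}x_{j}^{r-2}$, which does not vanish where exactly one coordinate is zero.

For metrics we take $\dim M=4k-1$ and a polynomial $p$ of degree $2k$ in the algebra generated by the Pontryagin polynomials. The functional is $g\mapsto CS_{p}(\omega^{g})$, where $\omega^{g}$ is the Levi-Civita connection. Here there is no obstruction at all.

\begin{theorem}
\label{ThB}Every closed oriented manifold of dimension $4k-1$, $k\geq2$, has a smooth Riemannian metric which is a critical point of $g\mapsto CS_{p}(\omega^{g})$ for all such $p$ simultaneously.
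\end{theorem}

Special solutions of both problems are easy to give, for example flat connections and metrics induced by immersions in codimension one. We know of no earlier general existence theorem for either. The nearest results concern the realization of a single characteristic form by a connection \cite{Gr,Da}. Our solutions are very degenerate, and we make no claim about the generic sector studied in \cite{BGH}.

We now describe the proofs. Equation (\ref{E}) is preserved by pull-back under arbitrary smooth maps. As in Haefliger's theory of foliations \cite{Ha}, solving it is therefore a lifting problem for the classifying map of $P$. Three kinds of solutions suffice for this problem: connections induced from spaces of dimension less than $2r-2$, connections of constant curvature on tori, and flat connections. The flat ones take care of all the torsion (Section \ref{SecTorsion}). The use of flat bundles with cells attached to them goes back to Karoubi \cite{Ka}. Theorem \ref{ThA} is proved in Section \ref{SecConn}.

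Metrics cannot be pulled back by arbitrary maps. In Section \ref{SecSystems} we use immersion theory to turn a lift of the tangent bundle into a metric which is locally the product of a factor of small dimension and a Euclidean hypersurface. This solves the equations outside tubes around some $3$-manifolds dual to the Pontryagin classes of degree $4k-4$. In Section \ref{SecMetrics} these $3$-manifolds are chosen to be hyperbolic, which allows us to fill in the tubes.

\section{Notations and conventions\label{notation}}

Throughout, $G$ is compact and connected, $T$ is a maximal torus, and $\mathfrak{t}_{\Q}$ is the rational span of the kernel of $\exp\colon\mathfrak{t}\rightarrow T$. We put $\mathfrak{z}_{\Q}=\mathfrak{z}\cap\mathfrak{t}_{\Q}$. Polynomials are identified with symmetric multilinear forms. We identify $H^{2m}(\B T,\Q)$ with the polynomials of degree $m$ on $\mathfrak{t}_{\Q}$, and $H_{2m}(\B T,\Q)$ with $S^{m}\mathfrak{t}_{\Q}$. An invariant polynomial is rational if its class lies in $H^{\ast}(\B G,\Q)$. We write $Tp(A,A_{0})$ for the transgression form relative to a fixed connection $A_{0}$. The derivative of $CS_{p}$ in the direction $a$ is $r\int_{M}p(a,F,\ldots,F)$.

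We may and do assume that $M$ is connected. A Lie group $H$ with the discrete topology is denoted by $H^{\delta}$. Homology has integer coefficients unless others are shown, and maps are replaced by inclusions when relative groups are formed. The letter $\ell$ denotes a prime, and an $\Fl$-equivalence is a map inducing an isomorphism on homology with coefficients in $\Fl$. We write $X_{\Q}$ and $X_{\ell}^{\wedge}$ for the rationalization and the $\ell$-completion \cite{BK}.

\section{Flat bundles and the torsion of $\B G$\label{SecTorsion}}

For a simply connected space $X$, let $X^{\tau}$ be the homotopy fibre of $X\rightarrow X_{\Q}$. It is connected and nilpotent, and its homotopy groups are abelian torsion groups. Hence it is rationally acyclic. Any map to $X$ from a rationally acyclic complex lifts to $X^{\tau}$. The fibre of $X^{\tau}\rightarrow X$ is $\Omega X_{\Q}$, so this map is an $\Fl$-equivalence for every $\ell$.

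More generally, if $Z$ is rationally acyclic and $Z\rightarrow X$ is an $\Fl$-equivalence for every $\ell$, then the relative homology is uniquely divisible, and so
\begin{equation}
H_{\ast}(X,Z)=\widetilde{H}_{\ast}(X,\Q).\label{rel}
\end{equation}

\begin{proposition}
\label{section}Let $\B G^{\delta}\rightarrow Y\rightarrow\B G$ be a factorization of the canonical map, with $Y$ simply connected. Then $(\B G)^{\tau}\rightarrow\B G$ lifts to a map $\sigma\colon(\B G)^{\tau}\rightarrow Y$. The lift can be chosen so that, for every finite subgroup $C\subset T$, the composite $\B C\rightarrow(\B G)^{\tau}\rightarrow Y$ is homotopic to $\B C\rightarrow\B G^{\delta}\rightarrow Y$.
\end{proposition}

\begin{proof}
We use the decomposition of Jackowski, McClure and Oliver \cite[\S1]{JMO}. Let $\mathcal{R}_{\ell}$ be the category of orbits $G/Q$ with $Q$ an $\ell$-stubborn subgroup. The identity component of each $Q$ is a torus, one of the groups $Q$ contains $T$, the morphism sets are finite, and
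\[
\operatorname{hocolim}_{\mathcal{R}_{\ell}}\ \mathbf{E}G\times_{G}G/Q\longrightarrow\B G
\]
is an $\Fl$-equivalence. As the category is discrete, we can also form
\[
X_{\ell}=\operatorname{hocolim}_{\mathcal{R}_{\ell}}\ \mathbf{E}G^{\delta}\times_{G^{\delta}}G^{\delta}/Q^{\delta}.
\]
This space maps to $\B G^{\delta}$, and $\B T^{\delta}\rightarrow\B G^{\delta}$ factors through it. By Milnor \cite{Mi}, $\B Q^{\delta}\rightarrow\B Q$ is an $\Fl$-equivalence whenever the identity component of $Q$ is solvable. Hence $X_{\ell}\rightarrow\B G$ is an $\Fl$-equivalence, and we obtain a homotopy section
\[
s_{\ell}\colon\B G_{\ell}^{\wedge}\simeq(X_{\ell})_{\ell}^{\wedge}\longrightarrow Y_{\ell}^{\wedge}.
\]

By the arithmetic square \cite{DDK}, $Y$ is the homotopy pull-back of $Y_{\Q}$ and $\prod_{\ell}Y_{\ell}^{\wedge}$ over $(\prod_{\ell}Y_{\ell}^{\wedge})_{\Q}$. If $Z$ is rationally acyclic, the space of based maps from $Z$ to a simply connected rational space is contractible. Therefore $[Z,Y]=\prod_{\ell}[Z,Y_{\ell}^{\wedge}]$, and likewise for $\B G$. Let $\sigma$ be the map whose $\ell$-component is the composite of $(\B G)^{\tau}\rightarrow\B G_{\ell}^{\wedge}$ with $s_{\ell}$. Both assertions can be checked on components. The first holds because $s_{\ell}$ is a section, and the second because $\B C\rightarrow\B G^{\delta}$ factors through $X_{\ell}$.
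\end{proof}

\section{The space of connections\label{SecConn}}

In this section $p$ is as in Theorem \ref{ThA}, and $m=r-1\geq2$.

\subsection{The classifying space of solutions}

Let $\mathbb{A}^{i}=\{x\in\R^{i+1}:\sum x_{a}=1\}$ be the extended simplex. For a stack $\mathcal{X}$ on smooth manifolds, let $|\mathcal{X}|$ be the realization of the simplicial groupoid $i\mapsto\mathcal{X}(\mathbb{A}^{i})$. By a theorem of Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP}, the concordance classes of objects of $\mathcal{X}(M)$ are in bijection with $[M,|\mathcal{X}|]$, naturally in $\mathcal{X}$. The stack of principal $G$-bundles gives $\B G$, and that of flat $G$-bundles gives $\B G^{\delta}$.

Let $Y_{G}$ be the space obtained from the stack of $G$-bundles with a connection satisfying (\ref{E}). Flat connections are solutions, so we have maps $\B G^{\delta}\rightarrow Y_{G}\rightarrow\B G$. A bundle carries a solution if and only if its classifying map lifts to $Y_{G}$.

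Bundles over $\mathbb{A}^{i}$ are trivial. Hence $Y_{G}$ is the homotopy quotient, by the simplicial group $C^{\infty}(\mathbb{A}^{\bullet},G)$, of the simplicial set $\mathcal{F}_{G}\subset\Omega^{1}(\mathbb{A}^{\bullet},\mathfrak{g})$ of forms satisfying (\ref{E}). Thus $\mathcal{F}_{G}$ is the homotopy fibre of $Y_{G}\rightarrow\B G$. Since (\ref{E}) is an equation between $2m$-forms, $\mathcal{F}_{G}$ agrees up to dimension $2m-1$ with the contractible simplicial set $\Omega^{1}(\mathbb{A}^{\bullet},\mathfrak{g})$. So $\mathcal{F}_{G}$ is $(2m-2)$-connected, $Y_{G}$ is simply connected, and
\[
\Theta_{G}:=\pi_{2m-1}(\mathcal{F}_{G})=H_{2m}(\B G,Y_{G}).
\]

We apply the same construction to $T$ and $p|_{\mathfrak{t}}$. If $F$ has values in $\mathfrak{t}$, then $p(X,F,\ldots,F)=0$ for $X\in\mathfrak{t}^{\perp}$ by $T$-invariance. Extension of the structure group therefore defines a map $Y_{T}\rightarrow Y_{G}$.

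\subsection{Abelian solutions}

Let $U\subset H_{2m}(\B T,\Q)$ be the annihilator of the polynomials $p_{X}|_{\mathfrak{t}}$, $X\in\mathfrak{t}_{\Q}$.

\begin{lemma}
\label{tori}The space $U$ is spanned by classes coming from $H_{2m}(Y_{T})$.
\end{lemma}

\begin{proof}
For $H\in\mathfrak{t}_{\Q}$ define $h_{H}\colon\mathfrak{t}_{\Q}\rightarrow\mathfrak{t}_{\Q}^{\ast}$ by $h_{H}(B)=p(\cdot,B,H,\ldots,H)$. By hypothesis $h_{H}$ is invertible for $H$ in a Zariski dense set. Given $H,H^{\prime},B,B^{\prime}\in\mathfrak{t}_{\Q}$, consider on $\R^{2m}/\mathbb{Z}^{2m}$ the form
\begin{align*}
F={}&H\sum_{i=1}^{m-1}dx_{2i-1}\wedge dx_{2i}+B\,dx_{2m-1}\wedge dx_{2m}\\
&+H^{\prime}\sum_{i=1}^{m-1}dx_{2i}\wedge dx_{2i+1}+B^{\prime}\,dx_{1}\wedge dx_{2m}.
\end{align*}
A cycle of length $2m$ has exactly two perfect matchings, so
\[
F^{m}=m!\,(H^{m-1}B+H^{\prime\,m-1}B^{\prime})\,dx_{1}\wedge\cdots\wedge dx_{2m}.
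\]
A nonzero multiple of $F$ is the curvature of a $T$-bundle, and it is a solution when $h_{H}(B)+h_{H^{\prime}}(B^{\prime})=0$. Thus, for $h_{H},h_{H^{\prime}}$ invertible and $\lambda\in\mathfrak{t}_{\Q}^{\ast}$, a nonzero multiple of
\[
H^{m-1}h_{H}^{-1}(\lambda)-H^{\prime\,m-1}h_{H^{\prime}}^{-1}(\lambda)\in U
\]
comes from $H_{2m}(Y_{T})$.

Let $R$ be a polynomial of degree $m$ annihilating all these classes. Then the functional $\lambda\mapsto R(h_{H}^{-1}(\lambda),H,\ldots,H)$ does not depend on $H$, so it is evaluation at a fixed $X\in\mathfrak{t}_{\Q}$. Taking $\lambda=h_{H}(H)$ gives $R(H,\ldots,H)=p(X,H,\ldots,H)$ on a Zariski dense set. Hence $R=p_{X}|_{\mathfrak{t}}$, and the classes span $U$.
\end{proof}

The next lemma removes the denominators, by allowing cycles with flat boundary. Let $C_{N}\subset T$ be the kernel of the $N$-th power map $[N]$.

\begin{lemma}
\label{divide}For every $v\in U$ there are an $N$ and a class in $H_{2m}(Y_{T},\B C_{N})$ whose image in $H_{2m}(\B T,\B C_{N};\Q)=H_{2m}(\B T,\Q)$ is $v$.
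\end{lemma}

\begin{proof}
The map $\B(\bigcup_{N}C_{N})\rightarrow\B T$ is an $\Fl$-equivalence for every $\ell$. By (\ref{rel}), $v$ comes from some $v_{N}\in H_{2m}(\B T,\B C_{N})$ for all sufficiently divisible $N$. The homomorphism $[N]$ gives a commutative diagram
\[
\begin{array}{ccc}
H_{2m}(\B T,\B C_{N})&\longrightarrow&\Theta_{T}\\
\downarrow&&\downarrow\\
H_{2m}(\B T,\mathrm{pt})&\longrightarrow&\Theta_{T}.
\end{array}
\]
The left arrow sends $v_{N}$ to $N^{m}v$. By Lemma \ref{tori}, this class maps to zero in $\Theta_{T}$ if $N$ is sufficiently divisible. The right arrow is induced by multiplication by $N$ on $\mathcal{F}_{T}$. It is an isomorphism, because for an abelian group (\ref{E}) is homogeneous in the connection form. So $v_{N}$ maps to zero in $\Theta_{T}$, and the exact sequence of the triple $(\B T,Y_{T},\B C_{N})$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{ThA}}

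Necessity was explained in the Introduction. For the converse, write $B^{\tau}=(\B G)^{\tau}$ and let $\sigma\colon B^{\tau}\rightarrow Y_{G}$ be given by Proposition \ref{section}. By (\ref{rel}) we have $H_{2m}(\B G,B^{\tau})=H_{2m}(\B G,\Q)$ and $H_{2m-1}(\B G,B^{\tau})=0$. The primary obstruction to extending $\sigma$ to a section over $\B G$ is therefore the class in $H^{2m}(\B G,B^{\tau};\Theta_{G})$ given by the natural homomorphism
\[
\phi\colon H_{2m}(\B G,B^{\tau})\longrightarrow H_{2m}(\B G,Y_{G})=\Theta_{G}.
\]
Define $c\colon H_{2m}(\B G,\Q)\rightarrow\mathfrak{z}_{\Q}^{\ast}$ by $c(v)(Z)=\langle p_{Z},v\rangle$. We also regard $c$ as a cohomology class with coefficients in $\mathfrak{z}_{\Q}^{\ast}$.

\begin{lemma}
\label{primary}There is a homomorphism $\psi\colon\mathfrak{z}_{\Q}^{\ast}\rightarrow\Theta_{G}$ with $\phi=\psi\circ c$.
\end{lemma}

\begin{proof}
As $c$ is $\Q$-linear, it is enough to show that $\phi(v)=0$ when $c(v)=0$. Lift $v$ to a class $\tilde{v}\in H_{2m}(\B T,\Q)$ invariant under the Weyl group. The functional $X\mapsto\langle p_{X},\tilde{v}\rangle$ on $\mathfrak{t}_{\Q}$ is Weyl invariant and vanishes on the fixed subspace $\mathfrak{z}_{\Q}$. Hence it is zero, and $\tilde{v}\in U$.

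The homotopy in Proposition \ref{section} gives a map of pairs $(Y_{T},\B C_{N})\rightarrow(Y_{G},B^{\tau})$. It carries the class of Lemma \ref{divide} to an element of $H_{2m}(Y_{G},B^{\tau})$. By (\ref{rel}), the image of this element in $H_{2m}(\B G,B^{\tau})$ can be computed with rational coefficients, so it is $v$. Hence $\phi(v)=0$.
\end{proof}

Assume now that $c(P)=0$. If $\dim M=2m$, the only obstruction to lifting the classifying map is $\psi_{\ast}c(P)$, and we are done.

Let $\dim M=2m+1$. Let $L$ be the kernel of $H^{2}(\B G,\Q)\rightarrow H^{2}(M,\Q)$. Let $B_{1}$ be the homotopy fibre of $\B G\rightarrow K(L^{\ast},2)$, and $B_{2}$ that of $c\colon B_{1}\rightarrow K(\mathfrak{z}_{\Q}^{\ast},2m)$. The classifying map lifts to a map $f\colon M\rightarrow B_{2}$.

The ring $H^{\ast}(B_{1},\Q)=H^{\ast}(\B G,\Q)/(L)$ is concentrated in even degrees, and $H_{2}(M,\Q)\rightarrow H_{2}(B_{1},\Q)$ is onto. By the Serre spectral sequence, $H_{2m+1}(B_{2},\Q)$ is a quotient of $H_{2}(B_{1},\Q)\otimes\mathfrak{z}_{\Q}^{\ast}$. The fibration $B_{2}\rightarrow B_{1}$ is principal, and acting on $f$ by $u\in H^{2m-1}(M,\mathfrak{z}_{\Q}^{\ast})$ changes $f_{\ast}[M]$ by the image of $u\cap[M]$. By Poincar\'{e} duality we can thus choose $f$ with $f_{\ast}[M]=0$ in $H_{2m+1}(B_{2},\Q)$.

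The map $B^{\tau}\rightarrow\B G$ lifts to $B_{2}$, and the lift is an $\Fl$-equivalence for every $\ell$. By (\ref{rel}), $f_{\ast}[M]$ vanishes in the integral group $H_{2m+1}(B_{2},B^{\tau})$.

We now try to extend $\sigma$ to a lift of $B_{2}\rightarrow\B G$. The class $c$ is zero in $H^{2m}(B_{2},B^{\tau};\mathfrak{z}_{\Q}^{\ast})=H^{2m}(B_{2},\mathfrak{z}_{\Q}^{\ast})$. By Lemma \ref{primary}, the lift extends over the relative $2m$-skeleton. Let $o\in H^{2m+1}(B_{2},B^{\tau};\pi_{2m}(\mathcal{F}_{G}))$ be the next obstruction. Taking $f$ cellular, we get a lift over the $2m$-skeleton of $M$ with obstruction class $f^{\ast}o$. This class is zero, because $M$ is closed and oriented and $\langle o,f_{\ast}[M]\rangle=0$. Hence the classifying map lifts to $Y_{G}$, and Theorem \ref{ThA} is proved.

\section{Metrics built from hypersurfaces\label{SecSystems}}

\subsection{Immersions in codimension one}

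Consider a flat bundle over an $n$-manifold whose fibre is $\R^{n+1}$ or the hyperbolic space $\Hy^{n+1}$. A section $u$ is \emph{immersive} if its vertical derivative $\nabla u$ is injective, that is, if it is an immersion into the fibre in flat local trivializations. This condition is open, and it is ample because $n-1$ independent vectors span a subspace of codimension two. Gromov's theorem on ample relations (\cite[2.4.3]{Gr}, \cite[Ch.~18]{EM}) gives the following statement, which for trivial bundles is the Smale-Hirsch theorem.

\medskip
(H) \emph{Suppose given a section $u$ and a monomorphism $\theta$ from the tangent bundle to the vertical bundle along $u$, with $\theta=\nabla u$ near a closed set. Then $(u,\theta)$ is homotopic, relative to a neighbourhood of that set, to a pair $(u^{\prime},\nabla u^{\prime})$ with $u^{\prime}$ immersive.}

\begin{lemma}
\label{tube}Let $D$ be a disc of dimension $d$ and $W$ a compact $e$-manifold, possibly with corners. Let $\theta\colon T(D\times W)\rightarrow TD\oplus\R^{e+1}$ be a monomorphism equal to $\id\oplus du$ near $D\times\partial W$, where $u$ is an immersion of a neighbourhood of $\partial W$. Then $\theta$ is homotopic, relative to a neighbourhood of $D\times\partial W$, to $\id\oplus du$ for an immersion $u\colon W\rightarrow\R^{e+1}$ extending the given one.
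\end{lemma}

\begin{proof}
Trivialize $TD$ and contract $D$, so that $\theta$ depends only on the point of $W$. Its restriction to $TD$ is a map from $W$ to the Stiefel manifold of $d$-frames in $\R^{d+e+1}$, constant near $\partial W$. This manifold is $e$-connected. By homotopy lifting we can make $\theta$ the identity on $TD$, and then by a linear homotopy equal to $\id\oplus\theta^{\prime}$. Now apply (H) to $\theta^{\prime}$.
\end{proof}

\subsection{Systems of discs}

For $q\geq2$ let $Y_{q}^{0}=\B SO(q)^{\delta}$, with its flat Euclidean bundle $\xi_{q}$ of rank $q$. We have $Y_{q}^{0}\subset Y_{q+1}^{0}$, and $\xi_{q+1}$ restricts to $\xi_{q}\oplus\R$. We define systems, integrable data and thickenings together, by induction on $s$.

A \emph{system} of length $s$ consists of Riemannian discs $D_{1},\ldots,D_{s}$ of dimensions $2\leq d_{1}\leq\cdots\leq d_{s}$, attached as explained below. For $q\geq d_{a}$ it gives spaces $Y_{q}^{a}=Y_{q}^{a-1}\cup D_{a}$, over which $\xi_{q}$ extends as $TD_{a}\oplus\R^{q-d_{a}}$.

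Let $L$ be a closed oriented $n$-manifold, $n+1\geq d_{s}$. A \emph{datum} on $L$ is a map $f\colon L\rightarrow Y_{n+1}^{s}$ together with a monomorphism $\theta\colon TL\rightarrow f^{\ast}\xi_{n+1}$. It is \emph{integrable} if there are compact $n$-manifolds with corners $L=L_{s}\supset\cdots\supset L_{0}$ with the following properties.

\begin{itemize}
\item[(i)] For $a\geq1$, the closure of $L_{a}\setminus L_{a-1}$ is a tube $D_{a}\times W_{a}$ around a neat submanifold $W_{a}$ of $L_{a}$. On it $f$ is the projection to $D_{a}$, and $\theta=\id\oplus du_{a}$ for an immersion $u_{a}\colon W_{a}\rightarrow\R^{n+1-d_{a}}$.

\item[(ii)] $f(L_{0})\subset Y_{n+1}^{0}$, and on $L_{0}$ we have $\theta=\nabla u_{0}$ for a section $u_{0}$ of the flat bundle.

\item[(iii)] The face $\partial D_{a}\times W_{a}$ has a collar $\partial D_{a}\times[0,\varepsilon)\times W_{a}$ in $L_{a-1}$ on which $f$, the tubes of index $b<a$ and the maps $u_{b}$ are obtained from those of the thickening of $\partial D_{a}$ by taking the product with $W_{a}$ and $u_{a}$.
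\end{itemize}

Let $\nu$ be the positive unit normal to $\theta(TL)$. The \emph{thickening} of an integrable datum is defined on $L\times(-\varepsilon,\varepsilon)$. We keep $f$, replace $W_{a}$ by $W_{a}\times(-\varepsilon,\varepsilon)$, and replace each $u_{a}$, including $u_{0}$, by $u_{a}+t\nu$. For small $\varepsilon$, the formulas in (i) and (ii) then define an isomorphism $\hat{\theta}$ from the tangent bundle onto $f^{\ast}\xi_{n+1}$.

A system of length $s+1$ is obtained from an integrable datum on the boundary of a disc $D$ of dimension $d\geq d_{s}$. We attach $D$ along $f$ and glue $TD$ to $\xi_{d}$ by $\hat{\theta}$, with $t$ as outward coordinate. We give $D$ any metric which near $\partial D$ is induced by $\hat{\theta}$.

An integrable datum induces a metric on $L$. By (i) and (iii) it is a product on $D_{a}\times W_{a}$, also when $D_{a}$ is enlarged by its outer collar. If a point lies in some tube, consider the largest index $a$ for which it does; the point then lies over the interior of $W_{a}$. It follows that the metric is smooth, and that every point has a neighbourhood which is a Riemannian product
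\begin{equation}
N\times(\text{a Euclidean hypersurface}),\label{local}
\end{equation}
where $\dim N=d_{a}$, or $\dim N=0$ if the point lies in no tube.

\begin{proposition}
\label{integrate}Every datum is homotopic to an integrable one. Suppose moreover that the discs of index $a>s^{\prime}$ are attached to $Y^{s^{\prime}}$, that the datum already has the form (i) on disjoint tubes $D_{a}\times W_{a}$, $a>s^{\prime}$, with $W_{a}$ closed, and that $f$ maps the rest of $L$ to $Y_{n+1}^{s^{\prime}}$. Then these tubes and their immersions can be kept.
\end{proposition}

\begin{proof}
We first arrange $f$ and the tubes, by descending induction on $a$. Suppose that $f(L_{a})\subset Y_{n+1}^{a}$, and that on collars of the faces of $L_{a}$ the map $f$ and the tubes of index at most $a$ are those prescribed by (iii). Relative to these collars, make $f$ transverse to the center of $D_{a}$, and let $W_{a}$ be the preimage. Extend the prescribed tubes to a framed tubular neighbourhood of $W_{a}$. After a radial homotopy in $D_{a}$, the map $f$ is the projection on $D_{a}\times W_{a}$ and sends the closure $L_{a-1}$ of the complement to $Y_{n+1}^{a-1}$.

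Near the old faces a collar of the new face $\partial D_{a}\times W_{a}$ is already given. Extend it, and make $f$ independent of the collar coordinate. Condition (iii) prescribes the tubes of lower index on this collar. They agree with those prescribed on the old collars, because the data on the spheres $\partial D_{b}$, $b>a$, themselves satisfy (iii). This completes the induction.

Next we arrange $\theta$, again by descending induction. When we reach the index $a$, the map $u_{a}$ is already defined near $\partial W_{a}$, and $\theta=\id\oplus du_{a}$ near $D_{a}\times\partial W_{a}$. Lemma \ref{tube} gives (i) on the whole tube. Now $\theta$ agrees along $\partial D_{a}\times W_{a}$ with the monomorphism required by (iii), so we can deform it to that monomorphism on a collar. These homotopies are constant on the part already treated, and they extend to $L$ by homotopy extension. Finally $u_{0}$ is defined near $\partial L_{0}$, and (H) gives (ii).

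For the last assertion, start both inductions at $s^{\prime}$, after arranging (iii) around the given tubes.
\end{proof}

\subsection{Attaching cells}

From now on the first disc of every system is the following $2$-disc $\Sigma$. On $\partial\Sigma=\R/2\pi\mathbb{Z}$ we take the flat plane bundle with holonomy $-1$ and the section $u_{0}(x)=e^{ix/2}$. Thus $\Sigma$ is a flat cone of angle $\pi$ with a smoothed tip. For odd $q\geq3$ the abstract group $SO(q)$ is simple, so $Y_{q}^{a}$ is simply connected for $a\geq1$.

\begin{lemma}
\label{stability}If $3\leq q\leq n$ are odd and $d_{s}\leq q$, the pair $(Y_{n}^{s},Y_{q}^{s})$ is $q$-connected.
\end{lemma}

\begin{proof}
By excision and the Hurewicz theorem we must show that the groups $E_{i}=H_{i}(\B SO(n)^{\delta},\B SO(q)^{\delta})$ vanish for $i\leq q$. Sah's stability theorem \cite{Sa} says that $H_{i}(\B O(n)^{\delta},\B O(q)^{\delta})=0$ for $i\leq q$. Let $i\leq q$, and suppose that $E_{\ast}$ vanishes in lower degrees. The spectral sequence of the double covering gives $E_{i}=(\gamma-1)E_{i}$, where $\gamma$ is the deck transformation. As the ranks are odd, $\gamma$ acts trivially on the homology of $\B SO(q)^{\delta}$ and of $\B SO(n)^{\delta}$. Hence $(\gamma-1)^{2}=0$ on $E_{i}$, and $E_{i}=0$.
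\end{proof}

\begin{proposition}
\label{cells}Let $n\geq7$ be odd, and let $K\rightarrow\B SO(n)$ be obtained from $(\B SO(n))^{\tau}$ by attaching finitely many cells of dimensions between $4$ and $n-1$, in order of dimension. There is a system, with one disc for each cell besides $\Sigma$, and a map $K\rightarrow Y_{n}^{s}$ under which $\xi_{n}$ pulls back to the given bundle. The map sends a smaller concentric disc in each cell identically onto the corresponding disc, and the rest of the cell into the union of $Y_{n}^{0}$ and the discs of lower dimension.
\end{proposition}

\begin{proof}
On $(\B SO(n))^{\tau}$ we use Proposition \ref{section} with $Y=Y_{n}^{1}$. Consider a cell of dimension $d$. It gives a map $f\colon S^{d-1}\rightarrow Y_{n}^{a}$ involving only discs of dimension less than $d$, and a trivialization of $f^{\ast}\xi_{n}$. Let $q$ be the odd one of $d-1$ and $d$. By Lemma \ref{stability} we can deform $f$ into $Y_{q}^{a}\subset Y_{d}^{a}$. Since $\pi_{d}(\B SO(n),\B SO(d))=0$, the trivialization comes up to homotopy from one of $f^{\ast}\xi_{d}$. The inclusion $TS^{d-1}\subset\R^{d}\cong f^{\ast}\xi_{d}$ is a datum on $S^{d-1}$. We make it integrable by Proposition \ref{integrate} and use it to attach a new disc. The homotopies used define the map, and the bundle isomorphism, on the outer collar of the cell.
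\end{proof}

\section{Application to Riemannian metrics\label{SecMetrics}}

In this section $n=4k-1\geq7$ and $j=4k-4$.

\subsection{Local solutions}

Let $\Omega$ be the curvature matrix of $g$, and let $a$ be the variation of $\omega^{g}$ under a variation of $g$. The polynomial $p$ is a polynomial in the traces of even powers. So the variation of $CS_{p}$ is the integral of
\begin{equation}
\sum_{i=1}^{k}\pi_{i}\wedge\tr(a\wedge\Omega^{2i-1}),\label{var}
\end{equation}
where $\pi_{i}$ is a form of degree $4(k-i)$ which is a polynomial in the Pontryagin forms.

\begin{lemma}
\label{null}The form (\ref{var}) vanishes, for every $p$ and every variation of the metric, wherever $g$ is locally a product of one of the following types.

a) $N\times X_{1}\times\cdots\times X_{l}$, where $\dim N<j$ and each $X_{i}$ is a Euclidean hypersurface or a $4$-manifold with zero Pontryagin form.

b) $N\times X$, where $\dim N=j$ and $X$ is a $3$-manifold of constant curvature.
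\end{lemma}

\begin{proof}
On a hypersurface $\Omega=\beta\wedge\beta^{t}$ for a column $\beta$ of $1$-forms. As $\beta^{t}\wedge\beta=0$, we get $\Omega^{2}=0$. Hence in both cases every diagonal block of $\Omega$ other than that of $N$ satisfies $\Omega^{3}=0$ and $\tr\Omega^{2}=0$. So the forms $\pi_{i}$ are pulled back from $N$.

The block of $N$ contributes nothing, since $\pi_{i}\wedge\Omega_{N}^{2i-1}$ has degree $j+2$. The other blocks contribute only for $i=1$. In case a) we have $\pi_{1}=0$. In case b) the form $\pi_{1}$ has top degree on $N$, so only the values of $a$ on $TX$ matter. In an orthonormal frame of $X$, the form $\tr(a\wedge\Omega_{X})$ is then a multiple of
\[
\sum\langle a(e_{\alpha})e_{\beta},e_{\gamma}\rangle\,e^{\alpha}\wedge e^{\beta}\wedge e^{\gamma}.
\]
This is zero, because $a(e_{\alpha})e_{\beta}$ is symmetric for a variation of torsion free connections.
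\end{proof}

\subsection{Hyperbolic $3$-manifolds}

The following proposition will connect the two types of solutions.

\begin{proposition}
\label{hyp}Let $W_{0}$ be a closed connected oriented $3$-manifold. There are a closed connected oriented hyperbolic $3$-manifold $W$, a map $W\rightarrow W_{0}$ of nonzero degree, an immersion $u\colon W\rightarrow\R^{4}$, and a metric on $W\times[0,1]$ with zero Pontryagin form which is a product near both ends. It induces the hyperbolic metric on $W\times\{0\}$ and the metric of the hypersurface $u$ on $W\times\{1\}$.
\end{proposition}

\begin{proof}
Let $H=SO_{0}(5,1)$. Write $\Hy^{5}=\Hy^{2}\times\Hy^{3}$ with the metric $g_{\Hy^{2}}+\cosh^{2}\!\rho\,g_{\Hy^{3}}$, where $\rho$ is the distance to the origin of $\Hy^{2}$. Attach a $2$-disc $\Delta$ to $\B H^{\delta}$ along the rotation $(z,y)\mapsto(-z,y)$, and call the result $Z$. It is simply connected, since $H$ is simple.

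The flat $\Hy^{5}$-bundle over $\B H^{\delta}$ has contractible fibres, so it has a section, unique up to homotopy. Let $E$ be the vertical bundle along it. Identify a neighbourhood of $\partial\Delta$ with an annulus in $\Hy^{2}/\pm1$. Along the section $z\mapsto(z,y_{0})$ we have $E=T\Delta\oplus\R^{3}$, and this extends $E$ over $Z$.

Let $\Gamma$ be the reflection group of the right-angled dodecahedron in $\Hy^{3}$. Composing each reflection with the reflection of $\Hy^{4}$ in $\Hy^{3}$, we obtain a homomorphism $\Gamma\rightarrow SO_{0}(4,1)\subset H$. The group $\Gamma$ acts properly on $\Hy^{3}$ with contractible quotient, so $\B\Gamma$ is rationally acyclic. Hence $\B\Gamma\rightarrow Z$ lifts to $Z^{\tau}$.

Let $W$ be the quotient of $\Hy^{3}$ by a torsion free orientation preserving subgroup of finite index in $\Gamma$. Every closed oriented hyperbolic $3$-manifold has a finite cover which maps to $W_{0}$ with nonzero degree (Sun \cite{Su}; for right-angled groups this is due to Gaifullin \cite{Ga}). So we may assume that $W$ has such a map. Moreover $W$ is virtually fibred \cite{Ag}, and hence $\pi_{1}W$ is good in the sense of Serre \cite{AFW}: every class of positive degree with finite coefficients vanishes on some finite cover. The three successive obstructions to contracting $W\rightarrow Z^{\tau}$ are represented by cocycles with values in finite groups. Passing to finite covers, we may therefore assume that $W\rightarrow Z$ is null-homotopic.

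Choose a null-homotopy $W\times[0,1]\rightarrow Z$, independent of $t$ near the ends. By transversality we may assume that it is the projection on an interior tube $\Delta\times S$, with $S$ a closed surface, and that it maps the rest to $\B H^{\delta}$. Over the rest we thus have a flat $\Hy^{5}$-bundle. Near $t=0$ it has an immersive section, given by normal coordinates around $\Hy^{3}$ in $\Hy^{4}\subset\Hy^{5}$. The induced metric $dt^{2}+\cosh^{2}\!t\,g_{W}$ is conformal to a product. The derivative of this section extends to a monomorphism from $T(W\times[0,1])$ to the pull-back of $E$.

Apply Lemma \ref{tube} to the tube, identifying $\R^{3}$ with $\Hy^{3}$. We get an immersion $u^{\prime}\colon S\rightarrow\Hy^{3}$, and the immersive section $(z,y)\mapsto(z,u^{\prime}(y))$ near $\partial\Delta\times S$. Its metric is conformal to a product of two surfaces, and we extend this conformal structure over $\Delta\times S$ as a product. Near $t=1$ the flat bundle is trivial. Applying Lemma \ref{tube} to an interval times $W$, we get a section $(t,u(y))$ in the upper half-space model, where $u\colon W\rightarrow\R^{4}$ is an immersion, translated into the half-space.

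By (H) these three sections extend to an immersive section outside the tube. We obtain a conformal structure on $W\times[0,1]$ which is locally that of a Euclidean hypersurface or of a product of two surfaces. The Pontryagin form is a conformal invariant \cite{CS}, so it vanishes. It remains to choose a metric in the conformal class which is the required product near the ends.
\end{proof}

\subsection{Proof of Theorem \ref{ThB}}

\emph{The tubes.} The oriented frame bundle of $M$ has rationally $2$-connected fibre, so its third rational homology maps onto $H_{3}(M,\Q)$. Every homology class of degree three is represented by a closed oriented $3$-manifold. Hence there are manifolds $W_{1},\ldots,W_{b}$ as in Proposition \ref{hyp}, with immersions $u_{1},\ldots,u_{b}$, and maps $W_{a}\rightarrow M$ which represent a basis of $H_{3}(M,\Q)$ and along which $TM$ is trivial. As $n\geq7$, we may take these maps to be disjoint embeddings. Their normal bundles are stably trivial of rank $j\geq4$, hence trivial. Let $U$ be the union of disjoint tubes $U_{a}=D^{j}\times W_{a}$, and let $M^{\prime}$ be the closure of $M\setminus U$. The monomorphism $\id\oplus du_{a}$ determines a stable trivialization of $TU_{a}$, and hence up to homotopy a trivialization $\tau_{a}$.

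\medskip
\emph{The lift.} Put $B=\B SO(n)$. The space $B^{\tau}$ is simply connected, and by (\ref{rel}) the homology of $(B,B^{\tau})$ is concentrated in degrees divisible by four. Attaching to $B^{\tau}$ cells of dimensions $4i$ and $4i+1$, $1\leq i\leq k-2$, we obtain a space $K\rightarrow B$ such that $H_{\ast}(K,B^{\tau})$ maps isomorphically to $H_{\ast}(B,B^{\tau})$ in degrees less than $j$ and vanishes in the other degrees. Then $(B,K)$ is $(j-1)$-connected, and
\[
\pi_{j}(B,K)=H_{j}(B,\Q)=:V.
\]
Let $\iota\in H^{j}(B,K;V)$ be the fundamental class, and let $\Phi\supset K$ be the homotopy fibre of $\iota\colon B\rightarrow K(V,j)$.

We claim that $(\Phi,K)$ is $n$-connected. Both spaces are simply connected, and the inclusion is an $\Fl$-equivalence for every $\ell$. So it suffices to compare rational cohomology. That of $\Phi$ is computed by $\Q[p_{1},p_{2},\ldots]\otimes\Lambda(y_{\alpha})$, where the $y_{\alpha}$ have degree $j-1$ and the $dy_{\alpha}$ form a basis of $H^{j}(B,\Q)$. In degrees at most $n=j+3$, the only monomials containing some $y_{\alpha}$ are $y_{\alpha}$ and $p_{1}y_{\alpha}$ (for $j=4$ there is a single $y_{\alpha}$), and $d$ is injective on their span. Thus $H^{i}(\Phi,\Q)$ equals $H^{i}(B,\Q)$ for $i<j$ and vanishes for $j\leq i\leq n$. The same holds for $K$, which proves the claim.

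Let $f\colon M\rightarrow B$ classify $TM$. The Thom classes $\eta_{a}$ of the tubes form a basis of $H^{j}(M,\Q)$, so $f^{\ast}\iota=\sum\eta_{a}\otimes v_{a}$ with $v_{a}\in V$. Represent $v_{a}$ by a map $\chi_{a}\colon(D^{j},\partial D^{j})\rightarrow(B,K)$. We can deform $f$ so that on $U_{a}$ it is the projection to $D^{j}$ followed by $\chi_{a}$, and so that the resulting trivialization of $TU_{a}$ is $\tau_{a}$.

Now $f$ maps $(M^{\prime},\partial M^{\prime})$ to $(B,K)$. The pull-back of $\iota$ lies in $H^{j}(M^{\prime},\partial M^{\prime};V)=H^{j}(M,U;V)$, and its image in $H^{j}(M,V)$ is $f^{\ast}\iota-\sum\eta_{a}\otimes v_{a}=0$. The restriction $H^{j-1}(M,V)\rightarrow H^{j-1}(U,V)$ is onto: for $j>4$ the target is zero, and for $j=4$ the $W_{a}$ form a basis. Hence the pull-back of $\iota$ is zero, and $f|_{M^{\prime}}$ lifts to $\Phi$ relative to $\partial M^{\prime}$. By the claim it can be deformed into $K$, relative to $\partial M^{\prime}$.

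\medskip
\emph{The metric outside the tubes.} We have factored $f$ through $K$ with the $j$-cells $\chi_{a}$ attached. By compactness only finitely many cells of $K$ are needed. Proposition \ref{cells} gives a system and a map $M\rightarrow Y_{n}^{s}\subset Y_{n+1}^{s}$ under which $\xi_{n+1}$ pulls back to $TM\oplus\R$. This is a datum on $M$. After shrinking the tubes, the map is the projection onto a $j$-disc $D_{a}$ on $U_{a}$, and it sends $M^{\prime}$ into the union of $Y_{n}^{0}$ and the discs of lower dimension. By the choice of $\tau_{a}$ we may assume that $\theta=\id\oplus du_{a}$ on $U_{a}$.

Proposition \ref{integrate} makes the datum integrable and keeps these tubes. By (\ref{local}), the induced metric is of type a) in Lemma \ref{null} on $M\setminus U$.

\medskip
\emph{The metric inside the tubes.} Fix $a$, and write $L=\partial D_{a}$, $W=W_{a}$. Let $g^{\prime}$ be the metric on $W$ induced by $u_{a}$. Near $\partial U_{a}$ our metric is $g_{t}+dt^{2}+g^{\prime}$, where $g_{t}+dt^{2}$ is the metric of the thickening of $L$. Locally $(L,g_{t})$ is the product of a fixed factor $N$, with $\dim N<j$, and a parallel hypersurface $u+t\nu$. Moving inwards, we replace the metric on $U_{a}$ in three stages.

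First let $\epsilon$ be small, and choose a smooth function $\vartheta(t)$ equal to $0$ for $t\geq-\epsilon$ and to $\pi/2$ for $t\leq-2\epsilon$. Put $\alpha(t)=\int_{0}^{t}\cos\vartheta$ and $\beta(t)=\int_{0}^{t}\sin\vartheta$, and use the metric $g_{\alpha(t)}+dt^{2}+g^{\prime}$. It is locally the product of $N$, the hypersurface $(u+\alpha(t)\nu,\beta(t))$ and the hypersurface $W$. Hence it is of type a). For $t\leq-2\epsilon$ it is $g_{L}+dt^{2}+g^{\prime}$, with $g_{L}$ independent of $t$.

Next use the product of $(L,g_{L})$ with the metric on $W\times[0,1]$ of Proposition \ref{hyp}, traversed from $1$ to $0$. This is again of type a), and at its inner end the metric on $W$ is hyperbolic.

What remains of the tube is $D^{j}\times W$. Give $D^{j}$ any metric equal to $g_{L}+dt^{2}$ near its boundary, and take the product with the hyperbolic metric. This is of type b).

The pieces fit together to a smooth metric on $M$. By Lemma \ref{null} the form (\ref{var}) vanishes everywhere, for every $p$ and every variation. This proves Theorem \ref{ThB}.

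\end{document}
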